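\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\renewcommand\thesection{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Quest}[equation]{Question}
\theoremstyle{definition}
\newtheorem{subsec}[equation]{}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\db{\bar\partial}
\newcommand\vp{\varphi}
\DeclareMathOperator\Alb{Alb}
\DeclareMathOperator\Gr{Gr}

\begin{document}

\title{Proper period mappings and holomorphic convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Green, Griffiths and Katzarkov on the universal covering of a smooth quasi-projective variety with a proper Albanese or period mapping. The nilpotent case follows from classical Hodge theory on a completion and the maximum principle. Here residual nilpotence must be taken in the torsion-free sense, and one clause of the original statement must be corrected. The pure and mixed Hodge cases follow together from one explicit exhaustion function on the mixed period domain, without any admissibility assumption.
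\end{abstract}

\maketitle

\section*{Outline}
\begin{enumerate}[I.]
\item \emph{Introduction and statements of the theorems}
\item \emph{The nilpotent case}
\item \emph{The pure and mixed Hodge structure cases}
\item \emph{Further remarks}
\end{enumerate}

\section{Introduction and statements of the theorems}

Shafarevich asked in \cite{Sh72} whether the universal covering of a smooth projective variety is \emph{holomorphically convex}, that is, whether it has a proper holomorphic mapping to a Stein space. A counterexample has recently been announced in \cite{Op26}. The answer is positive when the fundamental group
\begin{enumerate}[(a)]
\item is residually torsion-free nilpotent (\cite{Ka97}; cf.\ \cite{Cl08}), or
\item is a complex linear group (\cite{Ey04}, \cite{EKPR12}).
\end{enumerate}
Green, Griffiths and Katzarkov \cite{GGK22} treated (a), and the Hodge-theoretic part of (b), for quasi-projective varieties whose Albanese or period mapping is proper. Aguilar and Campana \cite{AC25} then gave another proof in case (a). Bakker, Brunebarbe and Tsimerman \cite{BBT24} obtained a general quasi-projective form of (b) by non-abelian Hodge theory. Our aim is to prove the three main theorems of \cite{GGK22} directly.

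Throughout, $X=\ol X\setminus Z$, where $\ol X$ is a connected smooth projective variety and $Z$ is a normal crossing divisor, and $\pi:\wt X\to X$ is the universal covering. The letter $Y$ denotes a compact connected subvariety of $X$, possibly singular or reducible, and $\wt Y$ is a connected component of $\pi^{-1}(Y)$. The stabilizer of $\wt Y$ is the image of $\pi_1(Y)$ in $\pi_1(X)$, so $\wt Y$ is compact exactly when this image is finite.

In case (a) one uses the Albanese mapping and its lift,
\[
\alpha:X\to\Alb(X)=\C^N/\Lambda,\qquad \wt\alpha:\wt X\to\C^N,
\]
where $\C^N=H^0(\Omega^1_{\ol X}(\log Z))^*$ and $\Lambda\cong H_1(X,\Z)/\text{torsion}$ is the discrete group of periods. Let $U_r$ be the group of unipotent upper triangular $r\times r$ matrices, and put
\begin{equation}\label{K}
K=\bigcap_{r\geq 1}\ \bigcap_{\rho:\pi_1(X)\to U_r(\R)}\ker\rho .
\end{equation}
This is the kernel of the map from $\pi_1(X)$ to its unipotent completion. It is trivial if $\pi_1(X)$ is residually torsion-free nilpotent, and finite if $\pi_1(X)$ is nilpotent.

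\begin{thma}
Let $\alpha$ be proper.
\begin{enumerate}[{\rm (i)}]
\item $\wt X/K$ is holomorphically convex. If $K$ is finite, then $\wt\alpha$ is a proper mapping onto a Stein space followed by a mapping with discrete fibres; in particular $\wt X$ is holomorphically convex.
\item $\wt\alpha(\wt X)$ is a closed, hence Stein, subvariety of $\C^N$.
\item The fibres of $\wt\alpha$ and of $\alpha\circ\pi$ have the same connected components.
\item The following are equivalent: $\alpha(Y)$ is a point; $\pi_1(Y)$ maps into $K$; the restriction $H^1(X,\Q)\to H^1(Y,\Q)$ is zero. If $K$ is finite, they hold exactly when $\pi_1(Y)$ has finite image in $\pi_1(X)$.
\end{enumerate}
\end{thma}

This differs from Theorem A of \cite{GGK22} in two ways, and both changes are necessary. First, (i) is stated there as the properness of $\wt\alpha$ itself, which fails for a curve of genus two. Second, the hypothesis there is that $\pi_1(X)$ be residually nilpotent. It is used to infer that a subgroup which dies in the unipotent completion is finite, and the theorem is false if the nilpotent quotients may have arbitrary torsion. Like \cite{AC25}, we therefore work with $K$. Section IV gives both counterexamples. It also extends the holomorphic convexity of $\wt X$ to every case in which that inference is valid.

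In case (b), variations are as usual integral and polarized, or graded-polarized if they are mixed. A variation of Hodge structure on $X$ has a monodromy representation $\rho:\pi_1(X)\to\Gamma$ and a period mapping $\Phi:X\to\Gamma\backslash D$, with lift $\wt\Phi:\wt X\to D$.

\begin{thmb}
Let $\Phi$ be proper and $\ker\rho$ finite.
\begin{enumerate}[{\rm (i)}]
\item $\wt\Phi$ is proper.
\item $\wt P=\wt\Phi(\wt X)$ is a closed Stein subvariety of $D$.
\item The fibres of $\wt\Phi$ and of $\Phi\circ\pi$ have the same connected components.
\item $\Phi(Y)$ is a point if and only if $\rho(\pi_1(Y))$ is finite.
\end{enumerate}
\end{thmb}

Thus the connected subvarieties contracted by $\Phi$ are compact, their fundamental groups have finite image in $\pi_1(X)$, and the lifted image is Stein. In the language of \cite{GGK22}, $\Phi$ is a \emph{Shafarevich mapping}. For a variation of mixed Hodge structure we write $\rho_M$ and $\Phi_M:X\to\Gamma_M\backslash D_M$.

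\begin{thmc}
Consider a variation of mixed Hodge structure on $X$, admissible or not, with $\Phi_M$ proper and $\ker\rho_M$ finite. Then {\rm (i)--(iv)} of Theorem B hold for $\Phi_M$. Hence $\Phi_M$ is a Shafarevich mapping and $\wt X$ is holomorphically convex.
\end{thmc}

The main point in Theorem A is that unipotent local systems are trivial on the fibres of $\alpha$. The arguments in \cite{Ka97}, \cite{GGK22} and \cite{AC25} rest on mixed Hodge structures on fundamental groups, higher Albanese manifolds or minimal models. For compact $X$ one can instead put a flat connection in normal form, as is done by Brudnyi \cite{Br99a}, \cite{Br99b} and by Y.~Liu \cite{Li24}, \cite[Proposition 2.5]{Li26}, who concludes with the maximum principle. The third argument in \cite{GGK22} is of this kind, and it needs a logarithmic $\partial\db$-lemma because the connection has poles along $Z$.

We normalize only the $\db$-operator, which has no poles. Lemma \ref{frame} below is essentially the $(0,1)$-part of Brudnyi's normal form \cite[Proposition 2.3]{Br99a}. Our observation is that for a \emph{real} representation the $(1,0)$-part can be ignored. The last step, through Stein's theorem on coverings, is the standard one (cf.\ \cite{AC25}).

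For Theorem C, the argument outlined in \cite{GGK22} first applies the pure case to the graded variation. It then studies the extension data along the fibres, and finally has to show that a space with Stein base and Stein fibres is Stein. The proofs in \cite{EKPR12} and \cite{BBT24} also work relative to the graded period mapping, using that $D_M$ is an affine fibration over the graded domain.

We replace these steps by the single function \eqref{phi}, a ratio of Gram determinants. In the pure case it is a variant of the exhaustion of Griffiths and Schmid \cite{GS69}, and the sign computation is that of Griffiths for $\det F^p$ \cite{Gr70}. For the Stein property of singular horizontal subvarieties in the pure case, see also \cite{Ey04} and \cite{LS26}. The point here, which we have not found in the literature, is that the same formula exhausts a mixed period domain and remains strictly plurisubharmonic in horizontal directions. Theorem B is then just the case of one weight.

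\section{The nilpotent case}

The one fact we need from Hodge theory is that on a compact K\"ahler manifold the natural map
\begin{equation}\label{hodge}
\ol{H^0(\Omega^q_{\ol X})}\longrightarrow H^{0,q}_{\db}(\ol X)
\end{equation}
is an isomorphism. We call the forms on the left \emph{antiholomorphic}.

\begin{Lem}\label{frame}
Let $0=E_0\subset E_1\subset\dots\subset E_r$ be holomorphic vector bundles on $\ol X$, with given isomorphisms $E_j/E_{j-1}\cong\cO_{\ol X}$. There are $C^\infty$ sections $s_j$ of $E_j$ lifting $1$ such that
\[
\db s_j=\sum_{i<j}a_{ij}s_i
\]
with all $a_{ij}$ antiholomorphic $1$-forms.
\end{Lem}

\begin{proof}
Suppose that $s_1,\dots,s_{j-1}$ have been found. Any smooth lift $s_j$ of $1$ satisfies such an equation with smooth $(0,1)$-forms $a_{ij}$, and $\db^2s_j=0$ gives
\[
\db a_{ij}=-\sum_{i<l<j}a_{il}\wedge a_{lj}.
\]
We correct the $a_{ij}$ in the order $i=j-1,\dots,1$. If $a_{lj}$ is antiholomorphic for all $l>i$, the right-hand side is antiholomorphic and $\db$-exact, hence zero by \eqref{hodge}. By \eqref{hodge} again, $a_{ij}-\db u$ is antiholomorphic for some smooth function $u$. Replacing $s_j$ by $s_j-us_i$ replaces $a_{ij}$ by $a_{ij}-\db u$ and does not change $a_{lj}$ for $l>i$.
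\end{proof}

\begin{Prop}\label{unip}
If every holomorphic $1$-form on $\ol X$ restricts to zero on $Y_{\rm reg}$, then every homomorphism $\rho:\pi_1(X)\to U_r(\R)$ is trivial on $\pi_1(Y)$.
\end{Prop}

\begin{proof}
Let $E$ be the flat bundle on $X$ whose sections are the functions $s:\wt X\to\C^r$ with $s(\gamma x)=\rho(\gamma)s(x)$. The standard flag of $\C^r$ gives a flag in $E$ with quotients $\cO_X$. We extend $E$ to $\ol X$ by Deligne's construction \cite[II.5.2]{De70}: where $Z=\{z_1\cdots z_m=0\}$ and the local monodromies have nilpotent logarithms $N_1,\dots,N_m$, a holomorphic frame is given by the columns of
\[
\exp\Big(\frac1{2\pi\sqrt{-1}}\sum_l N_l\log z_l\Big).
\]
This matrix lies in $U_r(\C)$, so the flag and the trivializations of its quotients extend as well.

The sections provided by Lemma \ref{frame} are the columns of a smooth mapping $g:\wt X\to U_r(\C)$ with
\[
g(\gamma x)=\rho(\gamma)g(x),\qquad \db g=g\cdot\pi^*(a_{ij}).
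\]
The $a_{ij}$ restrict to zero on $Y_{\rm reg}$. So $g$ is holomorphic on $\wt Y_{\rm reg}$ and, being continuous, on the normalization of $\wt Y$.

Let $H$ be the stabilizer of $\wt Y$, and suppose that $\rho|_H$ is non-trivial. Choose $i<j$ with $j-i$ minimal such that the entry $\rho_{ij}$ is not identically zero on $H$. By minimality,
\begin{equation}\label{period}
g_{ij}(\gamma y)=g_{ij}(y)+\rho_{ij}(\gamma)\qquad(\gamma\in H,\ y\in\wt Y).
\end{equation}
As $\rho_{ij}(\gamma)$ is real, $\operatorname{Im}g_{ij}$ descends to $Y=\wt Y/H$. On the compact normalization of $Y$ it is locally the imaginary part of a holomorphic function, so it is locally constant there by the maximum principle. Hence $g_{ij}$ is constant on each irreducible component of $\wt Y$, and therefore on the connected space $\wt Y$. Now \eqref{period} gives $\rho_{ij}|_H=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
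(iv) The holomorphic $1$-forms of $\ol X$ are, on $X$, pulled back from $\Alb(X)$. So if $\alpha(Y)$ is a point, $\pi_1(Y)$ maps into $K$ by Proposition \ref{unip}. If $\pi_1(Y)$ maps into $K$, then $H^1(X,\Q)\to H^1(Y,\Q)$ is zero, since $\Q\subset\R=U_2(\R)$. If this restriction is zero, then $\alpha|_Y$ lifts to $\C^N$, and so is constant. For the last assertion, note that $K$ contains every finite subgroup of $\pi_1(X)$, because $U_r(\R)$ is torsion-free.

(iii) This holds because $\Lambda$ is discrete.

(ii) As $\pi_1(X)\to\Lambda$ is onto, $\wt\alpha(\wt X)$ is the full inverse image of $\alpha(X)$. The latter is a closed analytic subset by Remmert's proper mapping theorem.

(i) Let $X\xrightarrow{f}S\to\Alb(X)$ be the Stein factorization of $\alpha$, and put $X'=\wt X/K$. By (iv), the Galois covering $X'\to X$ is trivial over each fibre of $f$. It is then trivial over a neighbourhood which deformation retracts onto that fibre, and hence, $f$ being proper, over a neighbourhood of the form $f^{-1}(U)$. The transition functions of these trivializations are locally constant, so they descend to $S$, the fibres of $f$ being connected. Thus
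\[
X'=X\times_SS'
\]
for a connected covering $S'\to S$. The projection $f':X'\to S'$ is proper and surjective, and $f'_*\cO_{X'}=\cO_{S'}$.

Since $K$ maps to zero in $\Lambda$, the mapping $\wt\alpha$ factors through $X'$, and hence through $S'$. This gives a mapping of coverings of $S$,
\begin{equation}\label{T}
S'\longrightarrow T:=S\times_{\Alb(X)}\C^N .
\end{equation}
The space $T$ is finite over $\C^N$, so it is Stein. An unramified covering of a Stein space is Stein \cite{St56}, so $S'$ is Stein and $X'$ is holomorphically convex. The fibres of $S'\to\C^N$ are discrete, and if $K$ is finite the composite $\wt X\to X'\to S'$ is proper.
\end{proof}

\section{The pure and mixed Hodge structure cases}

Let $V$ be the complexified fibre of the local system, $W$ its weight filtration, and $Q_k$ the polarization of $\Gr^W_kV$. The Hermitian form $h_k(u,v)=(\sqrt{-1})^{-k}Q_k(u,\bar v)$ on $\Gr^W_kV$ will also be regarded as a form on $W_k$. For a decreasing filtration $F$ of $V$, let $F^p_k$ be the image of $F^p\cap W_k$ in $\Gr_k^WV$. The domain $D_M$ consists of the $F$ for which the $F^p_k$ have prescribed dimensions and satisfy the Hodge--Riemann relations
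\begin{equation}\label{HR}
\begin{cases}
Q_k(F^p_k,F^{k-p+1}_k)=0,\\
h_k\text{ is non-degenerate on }F^p_k,\\
(-1)^ph_k>0\text{ on }H^p_k:=F^p_k\cap(F^{p+1}_k)^\perp ,
\end{cases}
\end{equation}
where $\perp$ refers to $h_k$. The indices $p,k$ run over fixed finite ranges.

We use only the facts that enter the definition of a period mapping \cite{Us84}. The domain $D_M$ is a locally closed complex submanifold of a flag manifold of $V$, and $\Gamma_M$ acts on it properly discontinuously. The lift $\wt\Phi_M:\wt X\to D_M$ is holomorphic, equivariant and \emph{horizontal}: derivatives of sections of $F^p$ lie in $F^{p-1}$. As $W$ is constant, derivatives of sections of $F^p_k$ then lie in $F^{p-1}_k$.

\begin{subsec}\emph{The exhaustion function.}
For a Hermitian form $h$ and a list of vectors $e=(e_1,\dots,e_d)$, put
\[
[e]_h=|\det(h(e_i,e_j))|,
\]
with value $1$ if the list is empty. Fix a positive definite Hermitian form $b$ on $V$. Given $F\in D_M$, choose lists $e^p_k$ in $F^p\cap W_k$ which lift bases of the $F^p_k$. For fixed $p$ these lists together form a basis $e^p$ of $F^p$, which we call \emph{adapted}. Define
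\begin{equation}\label{phi}
\vp(F)=\underbrace{\sum_p\log\,[e^p]_b}_{\vp_1}\ +\ \underbrace{\sum_{p,k}-\log\,[e^p_k]_{h_k}}_{\vp_2}.
\end{equation}
A change of adapted basis of $F^p$ is block triangular. If its diagonal blocks are $A_k$, it multiplies $[e^p_k]_{h_k}$ by $|\det A_k|^2$ and $[e^p]_b$ by $\prod_k|\det A_k|^2$. So $\vp$ is well defined on $D_M$.

The spaces $F^p\cap W_k$ have constant dimension, so locally on $D_M$ adapted bases can be chosen holomorphically. With such a choice $\vp_1$ and $\vp_2$ are smooth local functions.
\end{subsec}

For example, up to constants, $\vp=\log\big((1+|\tau|^2)/\operatorname{Im}\tau\big)$ on the upper half-plane, and $\vp=\log(1+|z|^2)$ on the line $D_M=\C$ of extensions of $\Z(0)$ by $\Z(1)$.

\begin{Prop}\label{exh}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item The sets $\{\vp\leq c\}\subset D_M$ are compact.
\item $\vp_1$ is strictly plurisubharmonic.
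\item $\vp_2$ is subharmonic on every horizontal holomorphic disc.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Let $F(n)$ be a sequence with $\vp(F(n))\leq c$. By the Gram--Schmidt process, in the order of increasing $k$, choose $b$-orthonormal adapted bases. The inequality becomes
\[
\prod_{p,k}[e^p_k(n)]_{h_k}\geq \exp(-c).
\]
After passing to a subsequence, the $e^p(n)$ converge to orthonormal lists $e^p$. These span a filtration $F=\lim F(n)$, and $e^p_k\subset W_k$. The inequality persists in the limit, so no $[e^p_k]_{h_k}$ vanishes. Hence the image of $e^p_k$ in $\Gr^W_kV$ is linearly independent, and $h_k$ is non-degenerate on its span.

This independence, for all $k$, shows that $F^p\cap W_k$ is spanned by the $e^p_l$ with $l\leq k$. So $F^p_k$ has the prescribed dimension and is the limit of the $F^p_k(n)$. The first relation in \eqref{HR} is a closed condition, and the second has just been checked. By the second, $H^p_k=\lim H^p_k(n)$ and $h_k$ is non-degenerate on $H^p_k$. As $(-1)^ph_k\geq0$ there by continuity, the third relation follows. Thus $F\in D_M$.

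For (ii) and (iii) we make one computation. Let $E(t)$ be a holomorphic family of subspaces of a space with a Hermitian form $h$, non-degenerate on $E(0)$, and let $e(t)$ be a holomorphic frame. Changing the frame adds a harmonic function to $\log[e(t)]_h$. So we may take
\[
e_i(t)=u_i+w_i(t),\qquad w_i(t)=tv_i+O(t^2)\in E(0)^\perp,
\]
where $(u_i)$ is any $h$-orthogonal basis of $E(0)$. Here $v_i$ is the component in $E(0)^\perp$ of the derivative at $0$ of any section of $E$ through $u_i$. Since $h(e_i,e_j)=h(u_i,u_j)+|t|^2h(v_i,v_j)+O(|t|^3)$, we obtain
\begin{equation}\label{levi}
\frac{\partial^2}{\partial t\,\partial\bar t}\log[e(t)]_h\Big|_{t=0}=\sum_i\frac{h(v_i,v_i)}{h(u_i,u_i)} .
\end{equation}

(ii) Take $h=b$ and $E=F^p$ along a holomorphic disc $F(t)$. Then \eqref{levi} is non-negative, and it vanishes for all $p$ only if $F'(0)=0$.

(iii) Take $h=h_k$ and $E=F^p_k$ along a horizontal disc, and choose each $u_i$ in some $H^q_k$ with $q\geq p$. By horizontality, $v_i=0$ if $q>p$, and $v_i\in H^{p-1}_k$ if $q=p$. The form $h_k$ has opposite signs on $H^p_k$ and $H^{p-1}_k$, so \eqref{levi} is non-positive.
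\end{proof}

We combine this with two classical theorems on reduced complex spaces.
\begin{itemize}
\item A continuous function whose pullback by every holomorphic mapping from a disc is subharmonic is plurisubharmonic, that is, locally the restriction of a plurisubharmonic function on an ambient manifold \cite[Theorem 5.3.1]{FN80}.
\item A space with a continuous strictly plurisubharmonic exhaustion function is Stein \cite{Na62}.
\end{itemize}

\begin{proof}[Proof of Theorems B and C]
It suffices to treat $\Phi_M$.

(i) Let $C\subset D_M$ be compact. As $\Phi_M$ is proper, there is a compact $B\subset\wt X$ whose translates $\gamma B$ cover $\wt\Phi_M^{-1}(C)$. Only the $\gamma$ for which $\rho_M(\gamma)\wt\Phi_M(B)$ meets $C$ are needed. There are finitely many of these, because the action is properly discontinuous and $\ker\rho_M$ is finite. So $\wt\Phi_M^{-1}(C)$ is compact.

(ii) By Remmert's theorem, $\wt P=\wt\Phi_M(\wt X)$ is a closed analytic subset of $D_M$. We check that every holomorphic disc $\delta:\Delta\to\wt P$ is horizontal, even if it lies in the singular locus. The analytic set
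\[
\{(t,x)\in\Delta\times\wt X:\ \delta(t)=\wt\Phi_M(x)\}
\]
maps onto $\Delta$ and is a countable union of connected complex manifolds. On one of them $t$ is non-constant, and so is a submersion at some point. Therefore $\delta$ lifts holomorphically to $\wt X$ over a smaller disc. It is horizontal there, and hence everywhere by the identity theorem.

By Proposition \ref{exh}(iii) and \cite{FN80}, $\vp_2$ is plurisubharmonic on $\wt P$. By the other two parts of the proposition, $\vp=\vp_1+\vp_2$ is a continuous strictly plurisubharmonic exhaustion of $\wt P$. So $\wt P$ is Stein, and by (i) $\wt X$ is holomorphically convex.

(iii) This holds because the orbits of $\Gamma_M$ are discrete.

(iv) Since $\ker\rho_M$ is finite, $\rho_M(\pi_1(Y))$ is finite exactly when $\wt Y$ is compact. If $\Phi_M(Y)$ is a point, then $\wt Y$ is compact by (iii) and (i). Conversely, if $\wt Y$ is compact, its image in the Stein space $\wt P$ is a point.
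\end{proof}

\section{Further remarks}

Section III applies unchanged to any connected complex manifold $X$, and Proposition \ref{unip} needs only that $\ol X$ be compact K\"ahler. The remaining remarks concern the formulation of Theorem A.

\begin{subsec}\emph{The mapping $\wt\alpha$ need not be proper.}
When $\alpha$ is proper, $\wt\alpha$ is a Galois covering with group $\ker(\pi_1(X)\to\Lambda)$ followed by the proper mapping $X\times_{\Alb(X)}\C^N\to\C^N$. So it is proper exactly when this kernel is finite. For a compact curve of genus two the kernel is infinite, although $\pi_1(X)$ is residually free \cite{Ba62}, and hence residually torsion-free nilpotent.
\end{subsec}

\begin{subsec}\emph{Nilpotent quotients with torsion do not suffice.}
Take a quaternion division algebra over a real quadratic field, split at both real places. In the units of norm one of an order, take the principal congruence subgroup of odd prime level $\ell$. This group is residually a finite $\ell$-group, hence residually nilpotent. It acts freely on the bidisc, and the quotient $X$ is a projective surface with $H^1(X,\Q)=0$ \cite{MS63}. So $\alpha$ is constant and proper, while the only fibre of $\wt\alpha$ is the bidisc. Thus $\alpha$ is not a Shafarevich mapping, and the last equivalence in Theorem A(iv), which is asserted in \cite{GGK22}, fails for $Y=X$.
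\end{subsec}

\begin{subsec}\emph{Infinite $K$.}
Suppose that $\alpha$ is proper, and only that $\pi_1(Y)$ has finite image in $\pi_1(X)$ for each fibre $Y$ of $f:X\to S$. This is necessary for $\alpha$ to be a Shafarevich mapping. By Theorem A(iv), it holds whenever the finitely generated subgroups of $K$ are finite. Then $\wt X$ is still holomorphically convex.

Indeed, as in the proof of Theorem A(i), each point of $S$ has a connected neighbourhood $U$ such that the components of $\pi^{-1}f^{-1}(U)$ are finite coverings of $f^{-1}(U)$. Their Stein factorizations over $U$ glue to a proper mapping $\wt X\to\wt S$. With $T$ as in \eqref{T}, the induced mapping $\wt S\to T$ is, locally on $T$, a disjoint union of finite mappings. By Le Barz's extension of Stein's theorem \cite{LB76}, the source of such a mapping is Stein if its target is.
\end{subsec}

This leaves the case in which $\alpha$ is not a Shafarevich mapping. Neither the arguments above nor those of \cite{GGK22} answer the following.

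\begin{Quest}
Suppose that $\alpha$ is proper and that $\pi_1(X)$ is residually nilpotent, with arbitrary torsion allowed in the quotients. Must $\wt X$ be holomorphically convex?
\end{Quest}

A positive answer would contain the projective case (b) of the introduction, since a finitely generated complex linear group has a residually nilpotent subgroup of finite index.

\end{document}
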